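\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\noindent{\sc Proof:\ }}{\hfill$\Box$\bigskip}
\newcommand{\PP}{{\bf P}}
\newcommand{\EE}{{\bf E}}
\newcommand{\FF}{{\cal F}}
\newcommand{\KK}{{\cal K}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cR}{{\cal R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bz}{\bar\zeta}
\newcommand{\hz}{\hat\zeta}
\newcommand{\tz}{\tilde\zeta}
\newcommand{\hf}{\hat f}
\newcommand{\dtv}{d_{TV}}

\begin{document}

\title{The exact error in approximating distances\\ in random multi-type intersection graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
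\maketitle

\begin{abstract}
Barbour and Reinert approximated the distance between two vertices of a multitype random intersection graph by a defective mixture of Gumbel laws. We identify the leading term of the error in total variation, for any ratio of objects to vertices. Its order changes when the second eigenvalue $\lambda_2$ of the mean matrix passes through~$1$. With $n$ vertices and at least as many objects, it is $n^{-1}\log^2n$ for $\lambda_2<1$, $n^{-1}\log^3n$ for $\lambda_2=1$, and $n^{-1+\log\lambda_2/\log\tau}$ for $\lambda_2>1$, where $\tau$ is the largest eigenvalue.
\end{abstract}

\section{Introduction}\label{intro}

In many networks, two individuals are linked because they have something in common, such as a paper, a committee or a workplace. The random intersection graph is a basic model of this mechanism. In its multitype form, there are $n$ vertices, $n_k$ of them of type $k$, $1\le k\le K$, and $m$ objects, $m_j$ of them of type $j$, $1\le j\le J$. A vertex of type $k$ and an object of type $j$ are joined with probability $p_{kj}$, independently for all pairs, and two vertices are adjacent if they are joined to a common object. Our concern is the graph distance $D\le\infty$ between distinct vertices $A$ and $B$, of types $k_1$ and $k_2$.

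Barbour and Reinert \cite{BR11} showed that the law of $D$ is close to that of a random variable $D^*$ with
\begin{equation}\label{BR}
 \PP[D^*>d]=\EE\exp\{-\kappa\tau^dW^AW^B/n\},\qquad d\in{\mathbb Z}.
\end{equation}
Here $\tau>1$ is the largest eigenvalue of the mean matrix of an associated branching process, $W^A$ and $W^B$ are independent martingale limits, and $\kappa$ is an explicit constant. Write $\lambda_2$ for the second eigenvalue, and put
\[
 N:=\min\{m,n\},\qquad L:=\lfloor\log N/\log\tau\rfloor .
\]
For $m\ge n$ and $d$ near $L$, the error bound in their Theorem~6.2 has order $(\log n)^{1/2}\max\{n^{-1/4},(\lambda_2^L/n)^{1/2}\}$. It grows geometrically in the upper tail, and it is informative only if $m\gg\sqrt n$.

We determine the true error. Our main results, collected in Corollary~\ref{Main}, show that, whatever the ratio $m/n$,
\begin{equation}\label{rates}
 \dtv(D,D^*)\ \le\ \frac Cn\times
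 \begin{cases}L^2&\text{if }\lambda_2<1,\\ L^3&\text{if }\lambda_2=1,\\ \lambda_2^L&\text{if }\lambda_2>1,\end{cases}
\end{equation}
and they give the leading term of the signed error in each case. All three orders are attained. In the first two cases, the leading term is an explicit multiple of the second derivative of \eqref{BR} with respect to $\log\kappa$, and subtracting it gains a further factor~$L$. Theorem~\ref{expansion} interpolates across $\lambda_2=1$. The transition thus occurs at $\lambda_2=1$, rather than at the Kesten--Stigum threshold $\lambda_2^2=\tau$ \cite{KS} that appears in the earlier bound. The estimates remain useful when $m\ll n$: conditional on $D<\infty$, they hold with $N$ in place of~$n$.

Limit laws like \eqref{BR} are known for the configuration model \cite{HHM} and for rank one inhomogeneous graphs \cite{EHH}. The logarithmic order of distances is known for much wider multitype families \cite{BJR,Maitra}. Loomba and Jones \cite{LJ} give recursive approximations to the distance distribution, which are asymptotically exact at fixed distances. We know of no improvement of the bound of \cite{BR11} in the literature.

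Our proof uses several established ideas. We explore the graph from $A$ alone, as a Reed--Frost epidemic, and use the simplest of the martingales of Lef\`evre and Picard \cite{LP}. That an epidemic follows a randomly delayed deterministic curve, given by the Laplace transform of a branching process limit, is shown in \cite{BR13}; see also \cite{BHKK}. Telescoping along a deterministic flow, so that only second order terms survive, is the method of Talay and Tubaro \cite{TT} and of refined mean field approximation \cite{GLM}. The difficulty here is that the flow starts next to an unstable equilibrium, and takes a time of order $\log N$ to leave it.

The paper is arranged as follows. Section~\ref{chains} describes the branching process and the exploration. The deterministic recursion is analysed in Section~\ref{recursion}, the generation sizes are controlled in Section~\ref{sizes}, and the error made in one generation is evaluated in Section~\ref{onestep}. The main theorems are stated and proved in Section~\ref{distances}, and Section~\ref{examples} contains two examples.

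\section{Intersection graphs and Reed--Frost chains}\label{chains}

\subsection{Assumptions and notation}

The mean matrix is $M_X:=P\,{\rm diag}(m_j)\,P^T{\rm diag}(n_k)$, where $P=(p_{kj})$. It is similar to a positive semi-definite matrix, and its eigenvalues are written $\tau\ge\lambda_2\ge\dots\ge\lambda_K\ge0$; we take $\lambda_2=0$ if $K=1$.

We treat all $K+J$ types together, indexing them by $\alpha,\beta$. There are $n_\alpha$ individuals of type $\alpha$, and $p_{\alpha\beta}$ is symmetric, vanishing between two vertex types or two object types. Put $\Pi:=\sqrt{mn}\,(p_{\alpha\beta})$, and
\[
 (q_\alpha,w_\alpha):=\begin{cases}(n_\alpha/n,\ \sqrt{N/n})&\text{for vertex types},\\ (n_\alpha/m,\ \sqrt{N/m})&\text{for object types}.\end{cases}
\]
Then $n_\alpha=q_\alpha N/w_\alpha^2$ and $p_{\alpha\beta}=\Pi_{\alpha\beta}w_\alpha w_\beta/N$. We write $w_*:=\sqrt{N/n}$, so that $w_*^2/N=1/n$.

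\medskip\noindent{\bf Assumption.} The pair $(\Pi,q)$ lies in a fixed compact set $\KK$, throughout which $q$ is positive, $\Pi$ is irreducible and $\tau>1$. Also, $N\ge N_0(\KK)$.

\medskip
This includes the `standard asymptotics' of \cite{BR11}, once object types that can never be chosen are discarded. Positive constants $c,C$, and those implied by $O(\cdot)$ and $\asymp$, depend only on $\KK$ unless stated otherwise.

By \emph{side $t$} we mean the vertex types if $t$ is even, and the object types if $t$ is odd. On at least one side, $w=1$. The restriction of a vector $x$ to side $t$, extended by zero, is $x^{(t)}$. Products and functions of vectors are taken coordinatewise, $|x|$ is the $\ell_1$ norm, $x\cdot x'$ is the usual scalar product, and $\ip x{x'}:=\sum_\alpha q_\alpha x_\alpha x'_\alpha$. Set
\[
 Q:={\rm diag}(q),\quad R:=\Pi Q,\quad \sigma:=\sqrt\tau,\quad \lambda:=\sqrt{\lambda_2},\quad \rho:=\tau/(\tau-1).
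\]
The matrix $R$ is self-adjoint for $\ip\cdot\cdot$, and $R^2=M_X$ on side~$0$. Let $v$ be the positive vector with $Rv=\sigma v$ and $\ip{v^{(t)}}{v^{(t)}}=1$, and put $a:=wv^2$. Let $H$ be the orthogonal projection onto the span of $v^{(0)}$ and $v^{(1)}$. Then $R_\perp^i:=R^i(I-H)$, $i\ge0$, has norm at most $\lambda^i$ (with $0^0=1$), and $\lambda/\sigma\le1-c$. Our bounds involve
\[
 \omega_1(s):=\sum_{i=0}^s\lambda^i,\qquad \omega_{l+1}(s):=\sum_{i=0}^s\omega_l(i),\qquad \Omega_l:=\omega_l(2L).
\]
Note that $\omega_l(s+1)\le C\omega_l(s)$ for $l\le3$, and that $\sum_s(s+1)^2\sigma^{-s}\omega_3(s)\le C$.

For sequences indexed by $d\in\mathbb Z$, we use the norm
\[
 \|x\|:=|x(-\infty)|+\sum_d|x(d)-x(d-1)|+|x(\infty)|,
\]
which is submultiplicative. If $F(d):=\PP[D>d]$ and $F^*(d):=\PP[D^*>d]$, then $\|F-F^*\|=2\dtv(D,D^*)$.

\subsection{The branching process}

In the bipartite branching process $Z$, an individual of type $\alpha$ has independent ${\rm Bi}(n_\beta,p_{\alpha\beta})$ numbers of children of the types~$\beta$. Put $X(i):=Z(2i)$ and $\tz_t:=wZ(t)$. The conditional mean of $\tz_{t+1}$ is $Q\Pi\tz_t$, so $\sigma^{-t}v\cdot\tz_t$ is a non-negative martingale, with limit $V$, say. Superscripts $A$ and $B$ refer to independent copies started from single individuals of types $k_1$ and $k_2$. The right and left eigenvectors used in \cite{BR11} are proportional to $v^{(0)}$ and $Qv^{(0)}$, and with this \eqref{BR} becomes
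\begin{equation}\label{Fstar}
 F^*(d)=\EE e^{-\Lambda_d},\qquad \Lambda_d:=\rho\tau^dV^AV^B/N .
\end{equation}
We take \eqref{Fstar} as the definition of $F^*$, and also set
\[
 \ddot F^*(d):=\EE\{(\Lambda_d^2-\Lambda_d)e^{-\Lambda_d}\}.
\]
With $\phi(h):=(1-e^{-wh})/w$, we have $\EE\{e^{-\tz_{t+1}\cdot h}\mid\tz_t\}=e^{-\tz_t\cdot\hf(h)}$, where
\begin{equation}\label{fhat}
 \hf_\alpha(h):=-w_\alpha^{-1}\sum_\beta n_\beta\log\{1-p_{\alpha\beta}w_\beta\phi_\beta(h)\}.
\end{equation}
On bounded complex sets, $\hf(h)=R\phi(h)+O(|h|^2/N)$.

\subsection{Exploring the graph}

Delete $B$ from the bipartite graph. Let $\zeta_{t,\beta}/w_\beta$ be the number of individuals of type $\beta$ at distance $t$ from $A$ in what remains. Write $\FF_t:=\sigma(\zeta_0,\dots,\zeta_t)$ and $\EE_t:=\EE(\cdot\mid\FF_t)$, and define
\[
 b_t:=\zeta_t+\zeta_{t-2}+\cdots,\qquad h_{t+1}:=\Theta b_t/N,\qquad \Theta_{\alpha\beta}:=-\sqrt{mn}\log(1-p_{\alpha\beta}),
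\]
with $b_t=0$ for $t<0$. Given $\FF_t$, the counts $\zeta_{t+1,\beta}/w_\beta$ on side $t+1$ are independent, with distributions ${\rm Bi}(n_{t,\beta},\pi_{t,\beta})$, where
\[
 n_{t,\beta}:=n_\beta-\delta_{\beta k_2}-b_{t-1,\beta}/w_\beta,\qquad \pi_{t,\beta}:=1-\exp\{-w_\beta(h_{t+1}-h_{t-1})_\beta\}.
\]
Since the edges at $B$ are independent of the rest,
\[
 F=\EE\Phi_\infty,\qquad\text{where }\ \Phi_\infty(d):=\exp\{-w_*h_{2d,k_2}\}.
\]
Also
\begin{equation}\label{trivial}
 \|\Phi_\infty-1\|\le Cw_* .
\end{equation}
This is obvious if $w_*=1$. Otherwise $w=1$ on the object side, so that $b_{2d-1}\le Nq$ and $h_{2d}$ is bounded.

Put $\bz_{t+1}:=\EE_t\zeta_{t+1}$ and $\eta_{t+1}:=\zeta_{t+1}-\bz_{t+1}$, with $\eta_0:=\zeta_0$. Then
\[
 \xi_t:=N^{-1}\sum_{i=0}^te^{wh_i}\eta_i
\]
is a martingale. Let $q'_\beta:=q_\beta-\delta_{\beta k_2}w_*^2/N$. On side $t$,
\[
 q'/w-b_t/N=(q'/w-b_{t-2}/N)\,e^{-w(h_t-h_{t-2})}-\eta_t/N,
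\]
and so, by induction,
\begin{equation}\label{exact}
 b_t/N=q'\phi(h_t)+\xi_t^{(t)}e^{-wh_t}.
\end{equation}
Hence $h_{t+1}=f_t(h_t,\xi_t)$ exactly, where, for $h$ on side $t$,
\begin{equation}\label{f}
 \begin{aligned}
 f_t(h,\xi)&:=\Theta\{q'\phi(h)+\xi^{(t)}e^{-wh}\}\\
 &\phantom{:}=R\{\phi(h)+e^{-wh}\xi^{(t)}/q\}+O\bigl((|h|+|\xi|)/N\bigr),
 \end{aligned}
\end{equation}
the estimate holding on bounded complex sets.

This suggests a forecast $\Phi_t$ of $\Phi_\infty$. It is defined by the same formula as $\Phi_\infty$, but with $h_s$, $s>t$, computed from the recursion with $\xi$ frozen at $\xi_t$. Keeping $\FF_t$ fixed, we can regard $\Phi_{t+1}$ as an analytic function of a complex argument $\zeta=\zeta_{t+1}$. Then
\begin{equation}\label{consistent}
 \Phi_{t+1}(\bz_{t+1})=\Phi_t,\qquad\text{and}\qquad \Phi_t=\Phi_\infty\ \text{ for }t\ge m+n.
\end{equation}

The idea of the proof is that $F$ is then an initial forecast plus a sum of second order terms, one for each generation. The same is true of $F^*$, with a simpler forecast $\Psi_t$. We compare the two sums term by term. The difference in generation $t$ turns out to be of order $\omega_2(2L-t)/n$, and these orders add up to \eqref{rates}.

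\section{The deterministic recursion}\label{recursion}

\subsection{Away from the origin}

\begin{lemma}\label{global}
Fix $0<r<r'$, and let constants, including $N_0$, depend on them. There is $\delta'>0$ with the following property. Let $h,h'$ be complex vectors on the same side, within $\delta'$ of $\{h\ge0:r\le|h|\le r'\}$, and let $|\xi|\le\delta'$. Then the orbit $h(s)$ of $h$ under the maps $f_t(\cdot,\xi)$, and the orbit $h'(s)$ of $h'$ under $\hf$, are bounded and analytic in $h,h',\xi$. Along each parity of $s$, they converge at rate $Ce^{-cs}$ to limits that do not depend on $h,h'$. Furthermore, $e_s:=h(s)-h'(s)$ satisfies
\[
 \sup_s|e_s|+\sum_s|e_{s+2}-e_s|\le C(|h-h'|+|\xi|+1/N).
\]
\end{lemma}

\begin{proof}
Let $w$ equal $1$ on one side and take any value in $[0,1]$ on the other, with $\phi_\alpha(h)=h_\alpha$ if $w_\alpha=0$. The parameters $(\Pi,q,w)$ then range over a compact set. Fix them, and let $f_*$ be the second iterate of $h\mapsto R\phi(h)$, acting on the non-negative vectors of one side.

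This map is increasing and bounded, and $f_*'(0)$ is primitive with Perron root $\tau>1$. Because $w=1$ on one side, we have $f_*(uh)>uf_*(h)$ and $f_*'(h)h<f_*(h)$ in every coordinate, for positive $h$ and $0<u<1$. The orbits of small multiples of $v$ increase, and those of large multiples decrease. The first inequality shows that there is only one positive fixed point $h_*$. By monotonicity, it attracts all non-zero $h\ge0$, uniformly on compact sets. The second inequality shows that $f_*'(h_*)$ has spectral radius less than~$1$.

Thus $f_*$ is a contraction, in a suitable norm, of a complex ball about $h_*$, and the given compact set enters this ball after finitely many steps. Both properties persist under small analytic perturbations of the map and of the initial point. A finite cover of the parameter set, with \eqref{fhat} and \eqref{f}, gives all but the last assertion.

For that, let $\Delta:=|h-h'|+|\xi|+1/N$, which we may take to be small. The orbit of $h'+u(h-h')$ under $\hf+u(f_t(\cdot,\xi)-\hf)$ obeys the same bounds for complex $|u|\le c/\Delta$. Now apply Schwarz's lemma.
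\end{proof}

\subsection{The Laplace transform}

Define $g(x)$, $x\ge0$, by $\EE_\alpha e^{-xV}=e^{-w_\alpha g_\alpha(x)}$, where $Z$ starts with one individual of type $\alpha$.

\begin{lemma}\label{g}
The function $g$ extends analytically to a disc about $0$ and to a sector $|\arg x|\le\vartheta_0$, both depending only on $\KK$, and $g(\sigma x)=\hf(g(x))$. In the sector,
\[
 g'(x)=v+O(|x|),\qquad |g'(x)|\le C(1+|x|)^{-1-c},\qquad {\rm Re}\,g_\alpha(x)\ge c(|x|\wedge1),
\]
and the same holds for $\tilde g:=\phi(g)$. Also, $\PP[V^B>0]\asymp w_*$.
\end{lemma}

\begin{proof}
For $x\ge0$, $g(x)=\lim_s\hf^s(\sigma^{-s}xv)$, where $\hf^s$ denotes the $s$-th iterate. Since $\hf(h)=Rh+O(|h|^2)$ and $R^i=O(\sigma^i)$, induction gives $\hf^s(\sigma^{-s}xv)=xv+O(|x|^2)$, uniformly in $s$, in a small complex disc. Vitali's theorem extends $g$ to this disc.

The functional equation and Lemma~\ref{global} then extend $g$ to a sector, in which $|g(x)-g(\infty)|\le C|x|^{-c}$. Cauchy's estimates give the bounds on $g'$ in a smaller sector. On the real axis, $g$ is increasing, so $g_\alpha(x)\ge c(x\wedge1)$. This persists in a thin sector, because $|xg'(x)|\le C(|x|\wedge1)$. The same arguments apply to $\tilde g$. Finally, $\PP[V^B>0]=1-e^{-w_*g_{k_2}(\infty)}$.
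\end{proof}

We shall reduce $\vartheta_0$ without comment when using Cauchy's estimates. For $z$ in the sector, define the sequence
\[
 \psi_t(z)(d):=\exp\{-w_*g_{k_2}(\sigma^{2d-t}z)\}=\EE\exp\{-\sigma^{2d-t}zV^B\}.
\]
Then $\psi_t(z)-1$, and $z^i\,d^i\psi_t/dz^i$ for $1\le i\le3$, have norm at most $Cw_*$.

\subsection{Leaving the origin}

We next compare the orbit of a small $h$ on side $t$ with the curve~$g$. The linearized orbit is asymptotic to $\sigma^szv^{(t+s)}$, where
\begin{equation}\label{z}
 z:=\ip vh+\rho\,(v\cdot\xi^{(t)}+\sigma^{-1}v\cdot\xi^{(t+1)}).
\end{equation}
Its deviation $\Delta_s$ from this is given by
\[
 \Delta_0:=h-zv^{(t)},\qquad \gamma_s:=\Delta_s+\xi^{(t+s)}/q,\qquad \Delta_{s+1}:=R\gamma_s .
\]
Solving the recursion, we find that
\begin{equation}\label{gamma}
 \gamma_s=R_\perp^sh+\Gamma_s(\xi^{(t)}/q)+\Gamma_{s-1}(\xi^{(t+1)}/q),
\end{equation}
where, for $s\ge-1$,
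\begin{equation}\label{Gamma}
 \Gamma_s:=\sum_{0\le i\le s,\ i\equiv s\ ({\rm mod}\ 2)}R_\perp^i\ -\ \frac{R^{\,s\bmod2}H}{\tau-1}.
\end{equation}
The quadratic terms in \eqref{f} will be seen to multiply $z$ by $1+\theta_s$, where
\begin{equation}\label{theta}
 \theta_s:=-\sum_{i<s}\ip a{\gamma_i}=O\bigl(\omega_1(s)|h|+\omega_2(s)|\xi|\bigr).
\end{equation}

\begin{lemma}\label{local}
For each $C_0$ there is $\delta_1>0$ such that the following holds, with constants depending on $C_0$. Suppose that $h,\xi$ and the integer $S$ satisfy
\[
 |h|+|\xi|\le C_0|z|,\quad (C_0N)^{-1}\le|z|\le\delta_1,\quad |\arg z|\le\delta_1,\quad C_0^{-1}\le\sigma^S|z|\le C_0 .
\]
Let $h(0)=h$, $h(s+1)=f_{t+s}(h(s),\xi)$, and $h(s)=0$ for $s<0$. Put $x_s:=\sigma^sz$. Then, for $0\le s\le S$,
\begin{equation}\label{star}
 h(s)=g^{(t+s)}(x_s(1+\theta_s))+\Delta_s+O\bigl(|x_s|\{|z|\omega_1(s)+s/N\}\bigr).
\end{equation}
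Moreover, the sequence $d\mapsto h_{k_2}(2d-t)-g_{k_2}(x_{2d-t}(1+\theta_S))$ has norm at most $C\{|z|\omega_1(S)+S/N\}$.
\end{lemma}

\begin{proof}
Write $\mu_s:=|z|\omega_1(s)$, so that $|\gamma_s|+|\Delta_s|\le C\mu_s\le C|x_s|$. Both $S/N$ and $|z|\omega_3(S)$ are small, and hence so is $\sum_{s\le S}|\theta_s|$. Let $e_s$ denote the remainder in \eqref{star}; then $e_0=O(|z|^2)$.

As long as $|e_s|\le|x_s|$, expanding \eqref{f} about $g^{(t+s)}(x_s(1+\theta_s))$ gives
\[
 h(s+1)=g^{(t+s+1)}(x_{s+1}(1+\theta_s))+R\gamma_s+Re_s-x_sR(wv\gamma_s)+O(\epsilon'_s),
\]
where
\[
 \epsilon'_s:=|x_s|\{|e_s|+\mu_s(|x_s|+|\theta_s|)+1/N\}+\mu_s^2 .
\]
Now $HR(wv\gamma_s)=\sigma\ip a{\gamma_s}v^{(t+s+1)}$. Up to $O(|x_s|^2\mu_s)$, this part of the quadratic term is absorbed by replacing $\theta_s$ with $\theta_{s+1}$. Hence
\[
 e_{s+1}=Re_s-x_sR_\perp(wv\gamma_s)+O(\epsilon'_s).
\]
On iterating, the middle terms contribute at most $C\sum_{i<s}\lambda^{s-i}|x_i|\mu_i\le C|x_s|\mu_s$, and the last terms at most $C|x_s|\sum_{i<s}\epsilon'_i/|x_i|$. The sums $\sum_{i\le S}|x_i|$, $\sum_{i\le S}|\theta_i|$ and $\sum_i\mu_i/|x_i|$ are bounded, so
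\[
 \frac{|e_s|}{|x_s|}\le C(\mu_s+s/N)+C\sum_{i<s}|x_i|\,\frac{|e_i|}{|x_i|}.
\]
Gronwall's inequality gives $|e_s|\le C|x_s|(\mu_s+s/N)$. This is at most $|x_s|$ if $\delta_1$ is small, so the induction continues up to $S$, proving \eqref{star}.

Replacing $\theta_s$ by $\theta_S$ in \eqref{star} costs $O(|x_s|(S-s)\mu_S)$. The sum over $s\le S$ of these errors and of the $|e_s|$ is $O(\mu_S+S/N)$. By \eqref{gamma}, $|\Delta_{s+2}-\Delta_s|\le C\lambda^s|z|$, so the terms $\Delta_s$ contribute $O(\mu_S)$ to the norm. The range $s<0$ contributes $O(|z|)$. Finally, $h(S)$ is within $O(\mu_S+S/N)$ of $g^{(t+S)}(x_S(1+\theta_S))$, and Lemma~\ref{global} deals with the range $s\ge S$.
\end{proof}

\section{Controlling the generation sizes}\label{sizes}

Fix $c_0\in(0,1/2]$ such that $\sigma\ge1+8c_0$ on $\KK$. Let $\delta>0$ be a small constant, chosen according to $\KK$. Define
\[
 y_t:=v\cdot\zeta_t,\qquad Y_t:=\sum_{i=0}^ty_i,\qquad T:=\min\{t:y_t=0\text{ or }Y_t>\delta N\}.
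\]
Let $\chi_t$ be the indicator of the event that $1\le t\le T$ and
\[
 \max\{1,c_0Y_t\}\le y_t\le2\sigma\delta N .
\]
A time $1\le t<T$ is \emph{good} if $\chi_t=1$, and \emph{bad} otherwise. Such times exist only on $\cA:=\{\zeta_1\ne0\}$, and $\PP[\cA]\le Cw_*$.

For $t<T$, put $\hz_{t+1}:=Q\Pi\zeta_t$ and $\epsilon_t:=(1+Y_t)/N$. From the binomial transition law,
\begin{equation}\label{moments}
 \begin{gathered}
 \hz_{t+1}(1-C\epsilon_t)\le\bz_{t+1}\le\hz_{t+1},\qquad \pi_{t,\beta}\le C\epsilon_t,\qquad \EE_t|\eta_{t+1}|\le Cy_t,\\
 \EE_t|\eta_{t+1}|^2\le Cy_t,\qquad \EE_t|\eta_{t+1}|^4\le Cy_t(1+y_t).
 \end{gathered}
\end{equation}
Note that $v\cdot\hz_{t+1}=\sigma y_t$. The inequality $\bz_{t+1}\le\hz_{t+1}$ holds at all times, so $\EE Y_t\le Cw_*\sigma^t$.

At a good time, $y_t\asymp Y_t$ and $Y_t\ge Y_{t-1}/(1-c_0)$. Hence, with $S_t:=\lfloor\log_\sigma(N/y_t)\rfloor$,
\begin{equation}\label{geometric}
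 \text{$S_t\le 2L+1$, and each value of $S_t$ occurs at no more than $C$ good times.}
\end{equation}
In particular, $\sum_{t\ {\rm good}}(y_t^{-1/2}+y_t/N)\le C1_\cA$ and $\sum_{t\ {\rm good}}\omega_1(S_t)\le C\Omega_21_\cA$.

\begin{lemma}\label{growth}
We have
\begin{align*}
 (i)\quad&\EE\sum_{t\ {\rm bad}}e^{cY_t}\le Cw_*,\qquad \EE[Y_T;\,y_T=0]\le Cw_*;\\
 (ii)\quad&\PP[Y_T>\delta N,\ \chi_T=0]\le Cw_*/N .
\end{align*}
\end{lemma}

\begin{proof}
If $c_2$ and $\delta$ are small, then, for $t<T$,
\[
 \EE_te^{-c_2y_{t+1}}\le e^{-\bz_{t+1}\cdot\phi(c_2v)}\le e^{-c_2(1+6c_0)y_t}.
\]
Thus $M_t:=\exp\{c_2(4c_0Y_{t-1}-y_t)\}$ satisfies $\EE_tM_{t+1}\le M_te^{-2c_0c_2y_t}$. Since $M_0\le1$, and $M_T\ge1$ on $\cA^c$, it follows that
\[
 \EE[M_T;\cA]+\EE\sum_{t<T}M_t(1-e^{-2c_0c_2y_t})\le\PP[\cA]\le Cw_* .
\]
If $t<T$ and $w=1$ on side $t$, then $y_t\ge c$. For the other $t\ge1$, we can use $\EE[M_t;t<T]\le\EE[M_{t-1};t-1<T]$. Hence $\EE\sum_{1\le t<T}M_t\le Cw_*$.

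Now $M_t\ge\exp\{c_2(c_0Y_t-3)\}$ whenever $y_t<\max\{1,c_0Y_t\}$, and $Y_T=y_0\le Cw_*$ on $\cA^c$. This proves (i), and also (ii) on the event $\{y_T\le2\sigma\delta N\}$. Off this event, $|\eta_T|\ge cN$, which by \eqref{moments} has probability at most $CN^{-2}\EE Y_{T-1}\le Cw_*/N$.
\end{proof}

The next lemma shows that the composition and the growth rate settle down quickly. Let $\varpi_t$ be the $\ip\cdot\cdot$-norm of $\zeta_t/(qy_t)-v^{(t)}$, and let
\[
 \cR:=1_\cA\max\{|\log_\sigma(1+y_t)-t|:\ 1\le t\le T,\ y_t>0\}.
\]

\begin{lemma}\label{regular}
We have $\displaystyle\EE\cR+\EE\sum_{t\ {\rm good}}(\varpi_t+N|\xi_t|/y_t)\le Cw_*$.
\end{lemma}

\begin{proof}
Put $r_t:=(|\eta_{t+1}|+|\bz_{t+1}-\hz_{t+1}|)/(1+y_t)$. By \eqref{moments}, $\EE_tr_t\le C(y_t\wedge1)$ for $t<T$, and $\EE_tr_t\le C(y_t^{-1/2}+y_t/N)$ for good $t$. So \eqref{geometric} and Lemma~\ref{growth} give $\EE\sum_{t<T}r_t\le Cw_*$.

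The $\varpi_t$ are bounded, and $\varpi_{t+1}\le(\lambda/\sigma)\varpi_t+Cr_t$ if $t$ and $t+1$ are good. The number of runs of good times is at most $1_\cA$ plus the number of bad times. This bounds $\EE\sum\varpi_t$.

Next, $N|\xi_t|\le C\sum_{i\le t}|\eta_i|$ for $t<T$. The sum of $1/y_t$ over the good times $t\ge i$ is at most $C/(1+Y_{i-1})$. Hence $\sum_{t\ {\rm good}}N|\xi_t|/y_t\le C(y_0+\sum_{t<T}r_t)$.

Finally,
\[
 \cR\le1_\cA(1+Cy_1)+\sum_{1\le t<T}\Bigl|\log_\sigma\frac{1+y_{t+1}}{1+y_t}-1\Bigr| .
\]
For bad $t$, the summand has conditional mean at most $C(1+y_t)$. For good $t$, it is at most $C(r_t+1/y_t)$ if $y_{t+1}\ge y_t/2$. Otherwise it is at most $C\log(2+y_t)$, and this case has conditional probability at most $C/y_t$. Summing as before completes the proof.
\end{proof}

\section{The error in a single generation}\label{onestep}

\subsection{The branching process forecast}

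For complex $|\vartheta|\le\vartheta_0$, define the sequences
\[
 G_t^\vartheta(d):=\EE^B\exp\{-\zeta_t\cdot g(e^\vartheta\rho\sigma^{2d-t}V^B/N)\},\qquad \Psi_t^\vartheta:=\psi_t(e^\vartheta\rho y_t/N),
\]
where $\EE^B$ integrates over $V^B$ alone. We omit $\vartheta$ when it is zero, and use dots for derivatives in $\vartheta$ at zero. Thus $G_t$ is the value that \eqref{Fstar} would take if the exploration continued from time $t$ as a branching process. In particular, $G_0=F^*$ and $\ddot G_0=\ddot F^*$. We write $\Psi_t(\zeta)$ for $\psi_t(\rho\,v\cdot\zeta/N)$.

\begin{lemma}\label{kernel}
Uniformly in $\vartheta$:
\begin{itemize}
\item[(i)] $\|G_t^\vartheta-1\|\le Cw_*(y_t\wedge1)$, and $\|G_t^\vartheta-\Psi_t^\vartheta\|\le Cw_*/y_t$ if $y_t\ge1$;
\item[(ii)] $\|\EE_tG^\vartheta_{t+1}-G^\vartheta_t\|\le Cw_*Y_t/N$ if $t<T$;
\item[(iii)] $\|\EE_tG_{t+1}-G_t-\Psi_{t+1}(\bz_{t+1})+\Psi_t\|\le Cw_*/N$ if $t$ is good.
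\end{itemize}
\end{lemma}

\begin{proof}
Each sequence has the form $d\mapsto\EE^B\mathsf k(x_0\tau^dV^B)$, with $\mathsf k(0)=0$. Its norm is therefore at most $2\PP[V^B>0]\int|\mathsf k'|\le Cw_*\int|\mathsf k'|$, the integral being along the ray through $x_0$. Write $y:=y_t$, $\epsilon:=\epsilon_t$, $\hat x:=|x|\wedge1$ and $j(x):=(1+|x|)^{-1-c}$.

For the first bound in (i), $|\mathsf k'|\le Cyj(x)e^{-cy\hat x}$, by Lemma~\ref{g}. For the second, $\mathsf k=e^{-\zeta_t\cdot g(x)}-e^{-yx}$. On $|x|\le1$, $|\mathsf k'|\le Cy|x|(1+y|x|)e^{-cy|x|}$, with integral $O(1/y)$. On $|x|>1$, each of the two terms has variation $O(ye^{-cy})$.

In (ii), $\mathsf k=e^{-\ell_1}-e^{-\ell_0}$, where
\[
 \ell_1(x):=-\sum_\beta n_{t,\beta}\log\{1-\pi_{t,\beta}w_\beta\tilde g_\beta(x)\},\qquad \ell_0(x):=\zeta_t\cdot\hf(g(x)).
\]
By \eqref{fhat} and \eqref{moments},
\begin{equation}\label{ell}
 \ell_1'=\bz_{t+1}\cdot\tilde g'+O(\epsilon y\hat xj),\qquad \ell_0'=\hz_{t+1}\cdot\tilde g'+O(\epsilon y\hat xj).
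\end{equation}
So $|\ell_1'-\ell_0'|\le C\epsilon yj$, $|\ell_i'|\le Cyj$ and ${\rm Re}\,\ell_i\ge cy\hat x$. Hence
\begin{equation}\label{kprime}
 |\mathsf k'|\le C\epsilon yj(x)(1+y\hat x)e^{-cy\hat x},
\end{equation}
and the integral is at most $C\epsilon(y\wedge1)\le CY_t/N$.

For (iii), put $\bar y_0:=\sigma y$ and $\bar y_1:=v\cdot\bz_{t+1}$. Let $\ell_s$ and $\bar y_s$, $0\le s\le1$, be the linear interpolations. Then
\[
 \mathsf k(x)=-\int_0^1\{(\ell_1-\ell_0)e^{-\ell_s}-(\bar y_1-\bar y_0)xe^{-\bar y_sx}\}\,ds .
\]
For $x\le1$, \eqref{ell} gives $\ell_s'=\bar y_s+O(yx)$ and $\ell_1'-\ell_0'=\bar y_1-\bar y_0+O(\epsilon yx)$, where $\bar y_1-\bar y_0=O(\epsilon y)$. Therefore $|\mathsf k'|\le C\epsilon yx(1+yx)^2e^{-cyx}$, with integral $O(\epsilon/y)$. On $x>1$, the variation is $O(\epsilon y^2e^{-cy})$, by \eqref{kprime} and its analogue for the linear exponents. At a good time, $\epsilon/y\le C/N$.
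\end{proof}

\subsection{Comparing the forecasts}

Let $U_t:=\Phi_t-\Psi_t$. Given $\FF_{t-1}$, we again regard it as a function of $\zeta_t$.

\begin{lemma}\label{U}
If $\chi_t=1$, then $\|U_t\|\le Cw_*\omega_2(S_t)y_t/N\le Cw_*$. There is also $c_1>0$ such that, for good $t$, $|\eta_{t+1}|\le c_1y_t$ implies $\chi_{t+1}=1$, and, on the complex ball $|\zeta-\bz_{t+1}|\le2c_1y_t$,
\begin{equation}\label{Uexp}
 \|U_{t+1}(\zeta)-\theta(\zeta)\dot\Psi_{t+1}(\zeta)\|\le Cw_*\{y_t\omega_1(S_t)+S_t\}/N .
\end{equation}
Here $\theta(\zeta)$ is the quantity $\theta_{S_t}$ of \eqref{theta}, at time $t+1$, for $h=h_{t+1}$ and $\xi=\xi_t+e^{wh_{t+1}}(\zeta-\bz_{t+1})/N$.
\end{lemma}

\begin{proof}
Suppose that $\chi_t=1$, and put $\epsilon:=y_t/N\ge1/N$. From \eqref{exact}, with errors $O(\epsilon^2)$,
\begin{equation}\label{linear}
 h_t\approx\frac{\Pi b_{t-1}}N,\qquad \xi_t^{(t)}\approx\frac{b_t-Q\Pi b_{t-1}}N,\qquad \xi_t^{(t+1)}\approx\frac{b_{t-1}-Q\Pi b_{t-2}}N .
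\end{equation}
Substitute into \eqref{z}. Since $\rho(\sigma-\sigma^{-1})=\sigma$, the terms in $b_{t-1}$ cancel, and $z=\rho y_t/N+O(\epsilon^2)$. For small $\delta$, Lemma~\ref{local} thus applies with $S=S_t$, and with $C_0$ depending only on $\KK$. The values $h_{2d}$, $2d<t$, form a monotone sequence of size $O(\epsilon)$. Exponentiating in our Banach algebra, we obtain
\[
 \|\Phi_t-\psi_t(z(1+\theta_S))\|\le Cw_*\{\epsilon\omega_1(S)+S/N\}.
\]
Now expand $\psi_t$ about $\rho y_t/N$, using $|\theta_S|^2\le C\epsilon^2\omega_2(S)^2\le C\epsilon\omega_1(S)$. This gives $U_t=\theta_S\dot\Psi_t$, up to an error of the same order, and the first assertion follows.

If $t$ is good and $c_1,\delta$ are small, the same argument applies at time $t+1$ to every $\zeta$ in the ball, since then $|\arg z|\le C(c_1+\delta)$. This proves \eqref{Uexp}. Finally, $|\eta_{t+1}|\le c_1y_t$ implies that $(1+4c_0)y_t\le y_{t+1}\le2\sigma y_t$, and hence that $\chi_{t+1}=1$.
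\end{proof}

Define, for $t\le T$,
\[
 \Upsilon_t:=G_t+\chi_tU_t,\qquad \Sigma_t(S):=-\sum_{0\le s<S}\ip a{\Gamma_sa^{(t+1)}}.
\]
Then $\Upsilon_0=F^*$. We now show that $\Upsilon$ is nearly a martingale, and identify its drift.

\begin{proposition}\label{drift}
Write $d_t:=\EE_t\Upsilon_{t+1}-\Upsilon_t$. If $t=0$ or $t$ is bad, then $\|d_t\|\le Cw_*\Omega_2Y_t/N$. If $t$ is good, then
\begin{align}
 \|d_t\|&\le\frac{Cw_*}N\{\omega_2(S_t)+\Omega_2y_t^{-1/2}\},\label{crude}\\
 \Bigl\|d_t-\frac{\Sigma_t(S_t)}N\ddot G_t\Bigr\|&\le\frac{Cw_*}N\Bigl\{\omega_1(S_t)+\Omega_2\Bigl(y_t^{-1/2}+\frac{y_t}N+\varpi_t+\frac{N|\xi_t|}{y_t}\Bigr)\Bigr\}.\label{fine}
\end{align}
\end{proposition}

\begin{proof}
The first assertion follows from Lemma~\ref{kernel}\,(ii), because
\[
 \EE_t\|\chi_{t+1}U_{t+1}\|\le Cw_*\Omega_2\EE_ty_{t+1}/N .
\]

Let $t$ be good, and write $y:=y_t$, $S:=S_t$, $\bz:=\bz_{t+1}$ and $\eta:=\eta_{t+1}$. By \eqref{consistent} and Lemma~\ref{kernel}\,(iii),
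\[
 d_t=\EE_t\{\chi_{t+1}U_{t+1}(\bz+\eta)\}-U_{t+1}(\bz)+O(w_*/N).
\]
On the ball of Lemma~\ref{U}, $\|U_{t+1}\|\le Cw_*\omega_2(S)y/N$. We claim that $\chi_{t+1}U_{t+1}(\bz+\eta)$ differs from the second order Taylor polynomial of $U_{t+1}$ at $\bz$ by at most $Cw_*\Omega_2|\eta|^3/(Ny^2)$. For $|\eta|\le c_1y$, this follows from Cauchy's estimates. For $|\eta|>c_1y$, both quantities are separately so bounded. The coordinates of $\eta$ are independent, with mean zero, and $\EE_t|\eta|^3\le Cy^{3/2}$. Hence
\[
 d_t=\tfrac12\sum_\beta{\rm Var}_t(\eta_\beta)\,\partial_\beta^2U_{t+1}(\bz)+O\bigl(w_*(1+\Omega_2y^{-1/2})/N\bigr),
\]
and Cauchy's estimates give \eqref{crude}.

By \eqref{Uexp} and Cauchy's estimates again, replacing $U_{t+1}$ by $\theta\dot\Psi_{t+1}$ changes the sum by $O(w_*\{\omega_1(S)+S/y\}/N)$. Since $\theta$ is affine,
\[
 \tfrac12\partial_\beta^2(\theta\dot\Psi_{t+1})(\bz)=\partial_\beta\theta\;\frac{v_\beta}{v\cdot\bz}\,\ddot\Psi_{t+1}(\bz)+O(w_*|\theta(\bz)|/y^2),
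\]
and $|\theta(\bz)|\le C\{\omega_1(S)y/N+\omega_2(S)|\xi_t|\}$, by \eqref{theta}. Next, ${\rm Var}_t(\eta_\beta)=w_\beta\bz_\beta(1-\pi_{t,\beta})$, so that, on side $t+1$,
\[
 {\rm Var}_t(\eta_\beta)\,v_\beta/(v\cdot\bz)=q_\beta a_\beta+O(\varpi_t+y/N).
\]
From \eqref{gamma} and \eqref{theta}, $\partial_\beta\theta=O(\omega_2(S)/N)$ and
\[
 \sum_{\beta\ {\rm on\ side}\ t+1}q_\beta a_\beta\,\partial_\beta\theta=N^{-1}\{\Sigma_t(S)+O(\omega_2(S)y/N)\}.
\]
Finally, $\ddot\Psi_{t+1}(\bz)=\ddot\Psi_t+O(w_*y/N)$, and $\ddot\Psi_t=\ddot G_t+O(w_*/y)$ by Lemma~\ref{kernel}\,(i). Collecting terms proves \eqref{fine}.
\end{proof}

\subsection{The remaining generations}

\begin{proposition}\label{late}
We have $\|\EE(\Phi_\infty-\Upsilon_T)\|\le C/n$.
\end{proposition}

\begin{proof}
If $y_T=0$, then $\Upsilon_T=1$ and $\|\Phi_\infty-1\|\le Cw_*Y_T/N$, and Lemma~\ref{growth}\,(i) applies. The event $\{Y_T>\delta N,\chi_T=0\}$ is covered by Lemma~\ref{growth}\,(ii), \eqref{trivial} and Lemma~\ref{kernel}\,(i). There remains $\cE:=\{Y_T>\delta N,\chi_T=1\}\subset\cA$. On $\cE$, $\|\Upsilon_T-\Phi_T\|=\|G_T-\Psi_T\|\le Cw_*/N$. So it is enough to bound $\EE[\Phi_\infty-\Phi_T;\cE]$.

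Let $T'$ be the first $t$ with $|\xi_t|>\delta''$, for a small constant $\delta''\le1$. For $t\le T'$, $h_t$ is bounded, independently of $\delta''$. Indeed, if $w=1$ on side $t-1$, then $b_{t-1}\le Nq$, and for the other parity we can use \eqref{f}. Also $|\bz_t|\le CN|h_t-h_{t-2}|$, and $h_t$ increases along each parity. Hence
\begin{equation}\label{qv}
 \EE\sum_{1\le t\le T'}|\xi_t-\xi_{t-1}|^2\le CN^{-2}\,\EE\sum_{1\le t\le T'}|\bz_t|\le Cw_*/N .
\end{equation}
Since $|\xi_0|=w_*/N$, Doob's inequality gives $\PP[T'<\infty]\le Cw_*/N$.

On $\cE$, we have $|h_{T+1}|\ge c\delta$. If $T'\ge T+2$ and $\delta''$ is small enough, \eqref{f} gives $|h_{T+2}|\ge c\delta$ as well. So $c\delta\le|h_t|\le C$ for $T<t\le T'$. Take $\delta'$ from Lemma~\ref{global} for this range, and require that $\delta''\le\delta'/3$. For such $t$, given $\FF_{t-1}$, $\Phi_t$ is an analytic function of $\xi_t$ on $|\xi_t|\le\delta'$, with $\|\Phi_t-1\|\le Cw_*$.

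Let $\tilde\Phi_t:=\Phi_t$ if $|\xi_t|\le2\delta''$, and $\tilde\Phi_t:=1$ otherwise. By \eqref{consistent} and Taylor's theorem,
\[
 \|\EE_{t-1}\tilde\Phi_t-\Phi_{t-1}\|\le Cw_*\EE_{t-1}|\xi_t-\xi_{t-1}|^2\qquad\text{on }\cE\cap\{T<t\le T'\}.
\]
Sum over $t\le m+n$, and use \eqref{qv}. On $\{T'=\infty\}$, the last forecast is $\Phi_\infty$. On $\cE\cap\{T'<\infty\}$, all the sequences involved are within $Cw_*$ of $1$. The total error is thus $O(w_*^2/N)=O(1/n)$.
\end{proof}

\section{Approximating inter-point distances}\label{distances}

\subsection{The main expansion}

The coefficient of the first correction is
\begin{equation}\label{Sigma}
 \Sigma:=\frac{L^2}{2(\tau-1)}\ip a{(I+R)Ha}-\frac18\sum_{i=0}^{2L}(2L-i)^2\ip a{R_\perp^ia}.
\end{equation}

\begin{theorem}\label{expansion}
Under the Assumption, for all $m$, $n$, $k_1$ and $k_2$,
\[
 \bigl\|F-F^*-N^{-1}\Sigma\,\ddot F^*\bigr\|\le C\Omega_2/n .
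\]
Moreover, $\|\ddot F^*\|\asymp N/n$ and $|\Sigma|\le C\Omega_3$, so that $\dtv(D,D^*)\le C\Omega_3/n$.
\end{theorem}

\begin{proof}
We have $F-F^*=\EE(\Phi_\infty-\Upsilon_T)+\EE\sum_{t<T}d_t$. Propositions \ref{drift} and \ref{late}, with \eqref{geometric} and Lemmas \ref{growth} and \ref{regular}, give
\begin{equation}\label{sum}
 F-F^*=N^{-1}\EE\sum_{t\ {\rm good}}\Sigma_t(S_t)\ddot G_t+O(\Omega_2/n).
\end{equation}
We compare the random sum with $\sum_{t=1}^{2L}\Sigma_t(2L-t)\ddot G_{t\wedge T}$. Both vanish off $\cA$, and $\|\ddot G_t\|\le Cw_*$ always. There are three contributions to the difference.

For good $t$, $|S_t-(2L-t)|\le C+\cR$. So
\[
 |\Sigma_t(S_t)-\Sigma_t(2L-t)|\le C(1+\cR)\{\omega_1(S_t)+\omega_1(2L-t)\},
\]
where $\Sigma_t$ and $\omega_1$ are taken to be zero for negative arguments. These bounds add up to at most $C(1+\cR)\Omega_2$. Each bad time contributes at most $Cw_*\Omega_2$. The times $t\ge T$ contribute nothing if $y_T=0$. If $y_T>0$, then $\delta N<Y_T\le C\sigma^{T+\cR}$, so at most $C+\cR$ of them satisfy $t\le2L$, and each contributes at most $Cw_*\Omega_2$. By Lemmas \ref{growth} and \ref{regular}, the norm of the difference has mean $O(w_*^2\Omega_2)$.

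By Lemma~\ref{kernel}\,(ii) and Cauchy's estimates, $\|\EE\ddot G_{t\wedge T}-\ddot F^*\|\le Cw_*^2\sigma^t/N$. Since $\sum_{t\le 2L}\omega_2(2L-t)\sigma^t/N\le C$, equation \eqref{sum} becomes
\[
 F-F^*=N^{-1}\ddot F^*\sum_{t=1}^{2L}\Sigma_t(2L-t)+O(\Omega_2/n).
\]
For $0\le i\le2L$, the number of pairs $(t,s)$ with $t\ge1$ of a given parity, $s\ge i$, $s\equiv i\pmod2$ and $t+s<2L$ is $(2L-i)^2/8+O(2L-i+1)$. Inserting \eqref{Gamma} shows that the sum is $\Sigma+O(\Omega_2)$.

The bound on $|\Sigma|$ is immediate, and Lemma~\ref{kernel}\,(i) gives $\|\ddot F^*\|\le Cw_*^2$. By Lemma~\ref{g}, $\EE V^A\asymp w_*$ and $\EE(V^A)^2\le Cw_*$, and likewise for $B$. Since $|\ddot F^*(d)+\EE\Lambda_d|\le2\EE\Lambda_d^2$, taking $L-d$ to be a large constant gives $\|\ddot F^*\|\ge cw_*^2$.
\end{proof}

\subsection{A large second eigenvalue}

Now suppose that $\lambda_2\ge1+\varepsilon$, and allow constants to depend on $\varepsilon>0$. Then $\omega_l(s)\asymp\lambda^s$ and $\Omega_2\asymp\Omega_3\asymp\lambda_2^L$, so Theorem~\ref{expansion} yields only an upper bound. The leading term comes from the first few generations.

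Let $u_2,\dots,u_K$ be right eigenvectors of $M_X$ for $\lambda_2,\dots,\lambda_K$, orthonormal for $\ip\cdot\cdot$. For $r\in\cI:=\{r\ge2:\lambda_r\ge1+\varepsilon/2\}$, put $\rho_r:=\lambda_r/(\lambda_r-1)$ and
\[
 \Xi_r(d):=\lim_{i\to\infty}\lim_{j\to\infty}\lambda_r^{-i-j}\,\EE\bigl\{(u_r\cdot X^A(i))(u_r\cdot X^B(j))\,e^{-\rho\tau^dV_i^AV^B/N}\bigr\},
\]
where $V^A_i:=w_*\tau^{-i}v\cdot X^A(i)$. We shall see that the limits exist even if the martingale $\lambda_r^{-i}u_r\cdot X(i)$ does not converge.

\begin{theorem}\label{large}
If $\lambda_2\ge1+\varepsilon$, then $\Xi_r(d)=u_{r,k_1}u_{r,k_2}+O(\tau^d/N)$ for $r\in\cI$, and, uniformly as $N\to\infty$,
\[
 \Bigl\|F-F^*+\frac1n\sum_{r\in\cI}\bigl(\rho_r\lambda_r^d\,\Xi_r(d)\bigr)_{d\in\mathbb Z}\Bigr\|=o(\lambda_2^L/n).
\]
\end{theorem}

\begin{proof}
We have $Y_t\ge ct$ for $1\le t<T$, because $w=1$ on one side. So \eqref{geometric} and Lemma~\ref{growth}\,(i) give, for fixed $c'\in(0,1]$ and all $t_0\ge1$,
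\begin{equation}\label{tail}
 \EE\sum_{t_0\le t<T}\{\chi_ty_t^{-c'}+(1-\chi_t)Y_t\}\le Cw_*t_0^{-c'}.
\end{equation}
The same proof gives \eqref{tail} for the branching process, with $\delta=\infty$ and $T$ its extinction time.

\smallskip\noindent\emph{The linear response.}
Write $\sigma_r:=\sqrt{\lambda_r}=\sigma^\varsigma$, so that $c\le\varsigma<1$. Extend $u_r$ to the object types in such a way that $Ru_r=\sigma_ru_r$, and set
\[
 \tilde u_r^{[j]}(x):=\sigma_r^{-j}(\hf^j)'(g(\sigma^{-j}x))\,u_r .
\]
Since $\hf'(g(x))=R+O(|x|)$, for bounded $x$ we have $(\hf^j)'(g(\sigma^{-j}x))=O(\sigma^j)$, and hence $|\tilde u_r^{[j+1]}-\tilde u_r^{[j]}|\le C\sigma_r^{-j}|x|$. So there is an analytic limit $\tilde u_r$ in the sector, and
\begin{equation}\label{cocycle}
 \tilde u_r(x)=u_r+O(|x|),\qquad \sigma_r\tilde u_r(\sigma x)=\hf'(g(x))\,\tilde u_r(x).
\end{equation}
For $|x|\asymp1$, Lemma~\ref{global} and Cauchy's estimates give $|\sigma_r^s\tilde u_r(\sigma^sx)|\le Ce^{-cs}$, $s\ge0$. Define
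\[
 \cJ^r_t(\zeta)(d):=-\rho_r\frac{w_*}N\,\sigma_r^{2d-t}(u_r\cdot\zeta)\,\tilde u_{r,k_2}\bigl(\sigma^{2d-t}\rho\,v\cdot\zeta/N\bigr)\,\Psi_t(\zeta)(d).
\]
Then $\cJ^r_{t+1}(Q\Pi\zeta)=\cJ^r_t(\zeta)$. Within distance $cy$ of any $\zeta\ge0$ with $v\cdot\zeta=y$, this function is analytic, with
\begin{equation}\label{Jbound}
 \|\cJ_t^r\|\le Cw_*N^{\varsigma-1}y^{1-\varsigma},\qquad\text{where }N^\varsigma\le C\lambda_2^L .
\end{equation}

Run the branching process from $A$, and put $\tilde y_t:=v\cdot\tz_t$. The drift of $\cJ_t^r(\tz_t)$ has norm at most $Cw_*N^{\varsigma-1}(1+\tilde y_t)^{-\varsigma}1\{\tilde y_t>0\}$. For $\tilde y_t\ge1$, this follows from a Taylor expansion with quadratic remainder, as in Proposition~\ref{drift}; for $\tilde y_t<1$, it follows from \eqref{Jbound} and Jensen's inequality. By \eqref{tail}, there is a limit $\cJ^r_\infty$ with
\begin{equation}\label{Jlimit}
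 \|\cJ_\infty^r-\EE\cJ_t^r(\tz_t)\|\le C\lambda_2^Lt^{-c}/n .
\end{equation}
Differentiating $\EE e^{-\tz_j^B\cdot h}=\exp\{-w_*\hf^j_{k_2}(h)\}$ at $h=g(\sigma^{-j}x)$, in the direction $u_r$, gives
\[
 \sigma_r^{-j}\EE\{(u_r\cdot\tz_j^B)e^{-xV^B}\}=w_*\tilde u^{[j]}_{r,k_2}(x)\,e^{-w_*g_{k_2}(x)} .
\]
Hence $\Xi_r(d)$ exists, and $\cJ^r_\infty(d)=-\rho_r\lambda_r^d\,\Xi_r(d)/n$.

By \eqref{cocycle}, $\cJ_t^r(\zeta)(d)$ is the sum of $-\rho_rw_*N^{-1}\sigma_r^{2d-t}(u_r\cdot\zeta)u_{r,k_2}$ and an analytic remainder of order $w_*(\sigma\sigma_r)^{2d-t}|\zeta|^2/N^2$. Along the branching process, the first term is a martingale, and the remainder has drift $O(w_*(\sigma\sigma_r)^{2d-t}\tilde y_t/N^2)$. Since $\EE\tilde y_t\le Cw_*\sigma^t$, summing over $t$ proves the first assertion.

\smallskip\noindent\emph{Reduction to a fixed generation.}
Fix $t$. By Proposition~\ref{drift} and \eqref{tail}, the drifts from time $t$ onwards contribute $O(\lambda_2^Lt^{-c}/n)$. By Lemma~\ref{kernel}\,(ii), $\EE G_{t\wedge T}=F^*+O_t(1/n)$, and $\PP[Y_t>\delta N]=O_t(w_*/N)$. With Proposition~\ref{late}, this gives
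\begin{equation}\label{reduce}
 F-F^*=\EE[U_t;\ t\text{ good}]+O(\lambda_2^Lt^{-c}/n)+O_t(1/n).
\end{equation}

We claim that, for fixed $C_1$, uniformly on $\{t\text{ good},\ Y_t\le C_1\}$,
\begin{equation}\label{claim}
 \Bigl\|U_t-\sum_{r\in\cI}\cJ_t^r(\zeta_t)\Bigr\|=o(w_*\lambda_2^L/N).
\end{equation}
Here constants may depend on $C_1$. Take $S:=S_t=2L+O(1)$, and now put $x_s:=\sigma^s\rho y_t/N$. Substitute \eqref{linear} into \eqref{gamma}, using $\Gamma_sR=\Gamma_{s+1}+O(1)$ and $\Gamma_{s+1}=\Gamma_{s-1}+R_\perp^{s+1}$. For $s\le S$, this yields
\begin{align*}
 N\Delta_s&=\Gamma_s(\zeta_t/q)+O(1)\\
 &=\sum_{r\in\cI}\rho_r\sigma_r^s(u_r\cdot\zeta_t)u_r^{(t+s)}+O\bigl((s+1)(1+\varepsilon/2)^{s/2}\bigr).
\end{align*}
Define
\[
 \Delta_s':=N^{-1}\sum_{r\in\cI}\rho_r\sigma_r^s(u_r\cdot\zeta_t)\tilde u_r^{(t+s)}(x_s),\qquad e_s:=h(s)-g^{(t+s)}(x_s)-\Delta'_s .
\]
For fixed $j$, \eqref{star} and \eqref{cocycle} give
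\[
 \sum_{s\le S-j}|e_s|\le\{C(\sigma\lambda)^{-j}+o(1)\}\lambda^S/N .
\]
From time $S-j$ onwards, Lemma~\ref{global} allows us to linearize $\hf$ along $g(x_s)$, with an error $O_j(1/N+\lambda^{2S}/N^2)$ in norm. By \eqref{cocycle}, $\Delta'_s$ solves the linearized recursion exactly. That recursion carries $e_{S-j}$ into a sequence of norm at most $C\sigma^j|e_{S-j}|$. So the sequence $d\mapsto e_{2d-t,k_2}$ has norm at most $\{C\lambda^{-j}+o(1)\}\lambda^S/N$, for every $j$. Exponentiating, as in Lemma~\ref{U}, proves \eqref{claim}.

Both $\chi_tU_t$ and $\cJ^r_t(\zeta_t)$ vanish off $\cA$, and have norm at most $Cw_*\lambda_2^L(1+Y_t)/N$. Also $\EE[(1+Y_t)^2;\cA]=O_t(w_*)$. So the restriction $Y_t\le C_1$ can be removed on taking expectations in \eqref{claim}. By \eqref{tail}, the event that $t$ is bad contributes $O(\lambda_2^Lt^{-c}/n)$ to $\EE\cJ_t^r(\zeta_t)$.

It remains to replace $\zeta_t$ by $\tz_t$. As in \cite[Section~2]{BR11}, construct the exploration from the branching process by labelling the type $\beta$ children of each individual with a uniformly chosen subset of the $n_\beta$ labels. The two processes agree until a label is repeated, or that of $B$ is used. Now $1/n_\beta=w_\beta^2/(q_\beta N)$ and $\EE(\sum_{i\le t}\tilde y_i)^2=O_t(w_*)$. So this happens by time $t$ with probability $O_t(w_*/N)$. By the Cauchy--Schwarz inequality, $\EE\cJ_t^r(\zeta_t)-\EE\cJ_t^r(\tz_t)$ has norm $o(\lambda_2^L/n)$. Combine this with \eqref{Jlimit} and \eqref{reduce}, and let first $N$ and then $t$ tend to infinity.
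\end{proof}

\subsection{Asymptotic behaviour}

\begin{corollary}\label{Main}
Fix $\varepsilon>0$. The following hold uniformly in $m/n$, with errors measured in the norm $\|\cdot\|$, and with constants depending on $\KK$ and $\varepsilon$.
\begin{itemize}
\item[(i)] If $\lambda_2\le1-\varepsilon$, then
\[
 F-F^*=\frac{L^2}{2N}\ip a{(R-I)^{-1}a}\,\ddot F^*+O(L/n).
\]
\item[(ii)] If $\lambda_2=1$ and $M_X$ has no eigenvalue in $(1-\varepsilon,1)$, then
\[
 F-F^*=-\frac{L^3}{3N}\ip a{H_1a}\,\ddot F^*+O(L^2/n),
\]
where $H_1$ is the orthogonal projection onto the kernel of $R-I$.
\item[(iii)] If $\lambda_2\ge1+\varepsilon$, then $\max_{k_1,k_2}\dtv(D,D^*)\asymp\lambda_2^L/n$, and the leading term of $F-F^*$ is given by Theorem~\ref{large}.
\end{itemize}
In (i) and (ii), $\dtv(D,D^*)$ has exact order $L^2/n$ and $L^3/n$ respectively, for all $k_1,k_2$, whenever the scalar product is bounded away from zero. In every case, the laws of $D$ and $D^*$, each conditioned to be finite, differ in total variation by at most $C\Omega_3/N$.
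\end{corollary}

\begin{proof}
Parts (i) and (ii) follow from Theorem~\ref{expansion} on evaluating \eqref{Sigma}. We have $(I+R)H/(\tau-1)=(R-I)^{-1}H$. For an eigenvalue $x$ of $R$, the sum $\frac18\sum_{i\le2L}(2L-i)^2x^i$ equals $L^2/\{2(1-x)\}+O(L)$ if $x^2\le1-\varepsilon$. It equals $L^3/3+O(L^2)$ if $x=1$, and is $O(L^2)$ if $x=-1$.

For the lower bound in (iii), choose $k_1=k_2=k$ with $u_{2,k}^2\ge1$, as is possible since $\sum_kq_ku_{2,k}^2=1$. If $L-d$ is a large enough constant, Theorem~\ref{large} gives
\[
 F^*(d)-F(d)\ge n^{-1}\lambda_2^d\{1-C\tau^{d-L}-o(1)\}\ge c\lambda_2^L/n .
\]
The last assertion holds because $\PP[D^*<\infty]=\PP[V^A>0]\,\PP[V^B>0]\asymp N/n$.
\end{proof}

\noindent{\bf Remark.} If the scalar product in (i) or (ii) vanishes, we obtain the smaller bound $O(L/n)$ or $O(L^2/n)$, but we do not claim that it is sharp. Nor do the results cover $\tau\to1$, $\tau\to\infty$, or a growing number of types.

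\section{Two examples}\label{examples}

In the classical Bernoulli model, $K=J=1$ and $\tau=mnp^2$. Here $v=(1,1)$, $a=w$ and $(R-I)^{-1}=(R+I)/(\tau-1)$. Corollary~\ref{Main}\,(i) becomes
\[
 F-F^*=\frac{L^2}{2(\tau-1)}\Bigl(\frac1n+\frac1m+2p\Bigr)\ddot F^*+O(L/n).
\]
The coefficient never vanishes, so $\dtv(D,D^*)\asymp n^{-1}\log^2\min\{m,n\}$ for all large $m$ and $n$.

For the boundary case, take $K=J=2$ and $m=n$, with all $q_\alpha=1/2$. Choose $\sigma>1$ and a positive vector $x=(x_1,x_2)^T$ with $x_1^2+x_2^2=2$, and let
\[
 P=n^{-1}\{2I+(\sigma-1)xx^T\}.
\]
Then $\tau=\sigma^2$, $\lambda_2=1$, and $v=x$ on both sides. The kernel of $R-I$ is spanned by the vector equal to $(x_2,-x_1)$ on both sides, so
\[
 \ip a{H_1a}=\tfrac12x_1^2x_2^2(x_1-x_2)^2 .
\]
The error therefore has exact order $n^{-1}\log^3n$ whenever $x_1\ne x_2$.

\end{document}
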